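# Semi-infinite Ext as morphisms through a subcategory: the general case and a finiteness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov, and later Bezrukavnikov and Positselski, described semi-infinite Ext of a finite-dimensional graded algebra with a triangular decomposition as morphisms through a subcategory. We prove such a description without grading, triangular decomposition or finite-dimensionality. For a class of graded algebras that includes the enveloping algebras of affine Lie algebras, we show that finitely generated intermediate objects suffice. For finite-dimensional algebras in a class that includes the ungraded case, we determine exactly when they suffice. As an application we prove a parabolic version of Feigin's formula in positive characteristic.

## 1. Introduction

### 1.1. Known results

Let $\alpha:\mathcal C\to\mathcal A$ and $\beta:\mathcal C\to\mathcal A'$ be functors, and let $X\in\mathcal A$, $Y\in\mathcal A'$. Consider triples
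$$(Z\in\mathcal C,\quad X\to\alpha Z,\quad \beta Z\to Y)$$
modulo the equivalence relation generated by morphisms of triples. The classes form the set $\operatorname{Thr}_{\mathcal C}(X,Y)$ of *morphisms through $\mathcal C$*. For additive categories, direct sum makes it an abelian group. If $\mathcal C$ is large, we form it in a larger universe.

The best previous result I know is the following theorem of [BP]. It extends the theorem of [B], where $N$ is self-injective.

> Let $A$ be a finite-dimensional graded algebra with a nonnegatively graded subalgebra $N$ and a nonpositively graded subalgebra $B$. Assume that $N_0=N\cap B$ is semisimple, that $N\otimes_{N_0}B\cong A$, and that $N^*\otimes_NA$ is an injective right $N$-module. Then, for bounded complexes of finite-dimensional modules, $\operatorname{Ext}^{\infty/2+i}(X,Y)\cong\operatorname{Thr}_{\mathcal C}(X,Y[i])$. Here $\mathcal C$ is the triangulated category generated by the finite-dimensional $N$-projective $A$-modules.

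The introductions of both [B] and [BP] raise the problem of extending this to a general setting, in particular to infinite-dimensional Lie algebras. Positselski [P] defined semi-infinite Ext for semialgebras, with no grading or complement $B$, and identified it with Hom in a *semiderived* category. The description by morphisms through a subcategory uses only ordinary derived categories.

### 1.2. Setting

We work over a field $k$. Algebras and modules are $\mathbb Z$-graded by *weight*, and morphisms preserve weights. Ungraded objects are placed in weight $0$. The shift $\langle w\rangle$ raises weights by $w$, and $V^*$ is the graded dual. Modules may be infinite-dimensional; $A\text{-mod}$ denotes the finite-dimensional ones. The complex $\operatorname{Hom}^\bullet$ is totalized by products.

A **datum** consists of:

* algebra homomorphisms $N\to A$ and $N\to A^\#$, where all $N_w$ are finite-dimensional, $A$ is a projective left $N$-module, and $A^\#$ is a projective right $N$-module;
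* an $A^\#$–$A$-bimodule $S$ and an $N$-bimodule map $N^*\to S$ inducing isomorphisms
$$N^*\otimes_NA\cong S\cong A^\#\otimes_NN^*.$$

The datum is **finite** if $N$, $A$ and $A^\#$ are finite-dimensional. It is **polarized** if $N_w=0$ for $w<0$ and $S_w=0$ for $w>0$. Every ungraded datum is polarized.

There are two main sources of data.

1. Let $N\subset A$ be finite-dimensional, with $A$ projective as a left $N$-module and $S=N^*\otimes_NA$ injective as a right $N$-module. Let $A^\#$ be the graded endomorphism algebra of the right $A$-module $S$. It is the graded space of right $N$-module maps $N^*\to S$. The axioms follow because $S$ is a summand of a finite sum of shifts of $N^*$. The setting of [BP] gives polarized data of this kind. (They use the $N_0$-linear dual of $N$, which a symmetrizing trace on $N_0$ identifies with $N^*$.)
2. Let $\mathfrak g$ be a complex Kac–Moody algebra, for example an affine one, with its principal grading. The semiregular bimodule gives a polarized datum with $A=A^\#=U(\mathfrak g)$ and $N=U(\mathfrak g_{>0})$. See [A2] and [S, Theorem 1.3], up to the sign of the grading.

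Put $\Phi=S\otimes_A-$. As an $N$-module, $\Phi M=N^*\otimes_NM$.

For a complex $X$ of $A^\#$-modules, let $\operatorname{Bar}X$ be its bar resolution relative to $N$. This is the direct sum totalization of $\cdots\to U^2X\to UX$, where $U=A^\#\otimes_N-$. For $Y\in D^-(A)$, choose a bounded above resolution $P_Y$ by $N$-projective $A$-modules. Set
$$\operatorname{Ext}^{\infty/2+i}(X,Y)=H^i\operatorname{Hom}^\bullet_{A^\#}(\operatorname{Bar}X,\Phi P_Y).\tag{1}$$
This is independent of $P_Y$ by §2. In the presence of a complement $B$, it is Arkhipov's formula [A1] and agrees with the definition in [BP, §4.2]. One may equally use the normalized bar complex, which is homotopy equivalent to $\operatorname{Bar}X$.

Define full triangulated subcategories $\mathcal B_f\subset\mathcal B\subset D^-(A)$ as follows:

* $Z\in\mathcal B$ if $Z$ is isomorphic in $D(N)$ to a bounded complex of projectives;
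* $Z\in\mathcal B_f$ if these projectives can be taken finitely generated, that is, if $Z$ is perfect over $N$.

Both map to $D(A^\#)$ by $L\Phi$. For a finite datum, truncating a projective resolution shows that $\mathcal B_f$ is the category $\mathcal C$ of [BP]. In §2 we construct a natural map
$$c_f:\operatorname{Thr}_{\mathcal B_f}(X,Y[i])\longrightarrow\operatorname{Ext}^{\infty/2+i}(X,Y),$$
and, when $\dim N<\infty$, a similar map $c$ for $\mathcal B$.

### 1.3. New results

**Theorem 1 (no condition on gradings).**

(a) *For any datum with $\dim N<\infty$, any bounded below complex $X$ of $A^\#$-modules, and any $Y\in D^-(A)$, the map*
$$c:\operatorname{Thr}_{\mathcal B}(X,Y[i])\longrightarrow\operatorname{Ext}^{\infty/2+i}(X,Y)$$
*is an isomorphism.*

(b) *Let $\mathbf S$ be a semialgebra over a $k$-coalgebra $C$, injective as a left and as a right $C$-comodule. Let $\mathcal E$ be the exact category of $C$-injective semimodules, identified with that of $C$-projective semicontramodules. For any bounded below complex of semimodules $X$ and bounded above complex of semicontramodules $Y$, there is a natural isomorphism*
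$$\operatorname{Thr}_{D^b(\mathcal E)}(X,Y[i])\cong\operatorname{SemiExt}^i_{\mathbf S}(X,Y).$$
*The left side is formed in the ordinary derived categories.*

The hypotheses of (b) are the standing hypotheses under which [P] defines SemiExt over a coalgebra. They cover Tate Harish-Chandra pairs and locally profinite groups.

Theorem 1 allows large intermediate objects, and Example 2 below shows that this is unavoidable. The next two theorems concern the smaller category $\mathcal B_f$. Call a complex $Y$ **concave** if $\bigoplus_iH^i(Y)_{\le n}$ is finite-dimensional for every $n$.

**Theorem 2 (finitely generated intermediate objects).** *Consider a polarized datum such that $N_0$ has finite global dimension. Then $c_f$ is an isomorphism whenever the weights of $X$ are bounded above and $Y\in D^-(A)$ is concave.*

This contains the theorem of [BP], with the same intermediate category. It allows $A$ and $N$ to be infinite-dimensional, needs no complementary subalgebra, and does not require $N_0$ to be semisimple. For Kac–Moody algebras, $\mathcal B_f$ is generated by generalized Verma modules (Example 3).

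**Theorem 3 (a necessary and sufficient condition).** *Consider a finite polarized datum, with no assumption on $N_0$. For $X\in D^b(A^\#\text{-mod})$ the following are equivalent:*

1. *$c_f$ is bijective for all $Y\in D^b(A\text{-mod})$;*
2. *$c_f$ is surjective for all such $Y$;*
3. *$\operatorname{Ext}^{\infty/2+i}(X,L)$ is finite-dimensional for every $i$ and every simple graded $A$-module $L$.*

*These conditions hold for all $X$ if $A^\#=N+A^\#_{<0}N$. The implication $2\Rightarrow3$ holds for every finite datum, polarized or not.*

In [B] it is suggested that $\operatorname{Thr}_{\mathcal B_f}$ could serve as a definition of semi-infinite Ext for ungraded algebras. Theorem 3 says exactly when this agrees with (1) for finite data. Its assertion about $A^\#=N+A^\#_{<0}N$ covers parabolic subalgebras, and leads to the computation in §7.

## 2. The comparison map

**Lemma 1.** *Let $N\to\Lambda$ be an algebra homomorphism, let $U=\Lambda\otimes_N-$, and let $M,T$ be complexes of $\Lambda$-modules.*

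(a) *The augmentation $\operatorname{Bar}M\to M$ is a homotopy equivalence over $N$.*

(b) *If $\operatorname{Hom}_N^\bullet(U^pM,T)$ is acyclic for all $p\ge0$, then so is $\operatorname{Hom}_\Lambda^\bullet(\operatorname{Bar}M,T)$. This applies in particular if $T$ is contractible over $N$.*

*Proof.* The extra degeneracy $m\mapsto1\otimes m$ proves (a). For (b), filter by bar degree. This presents the Hom complex as the limit of a tower of surjections, starting from zero, whose kernels are shifts of
$$\operatorname{Hom}^\bullet_\Lambda(U^{p+1}M,T)=\operatorname{Hom}^\bullet_N(U^pM,T).$$
The limit of a surjective tower of acyclic complexes is acyclic. ∎

A quasi-isomorphism between bounded above complexes of $N$-projective modules has an $N$-contractible cone, and $\Phi$ preserves $N$-contractibility. Hence (1) is independent of $P_Y$, and
$$h_X(Y):=\operatorname{Ext}^{\infty/2+0}(X,Y)$$
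is a homological functor on $D^-(A)$.

**Lemma 2.** *The natural map $h_X(Z)\to\operatorname{Hom}_{D(A^\#)}(X,L\Phi Z)$ is bijective for $Z\in\mathcal B_f$. If $\dim N<\infty$, it is bijective for all $Z\in\mathcal B$.*

*Proof.* The graded module $N^*$ is injective. If $\dim N<\infty$, so are all direct sums of its shifts. In either case, $\Phi P_Z$ is therefore $N$-homotopy equivalent to a bounded complex of injectives.

Choose a K-injective resolution $\Phi P_Z\to I$ over $A^\#$. Since $A^\#\otimes_N-$ is exact, $I$ is also K-injective over $N$. The cone is then acyclic and K-injective over $N$, hence $N$-contractible. By Lemma 1,
$$h_X(Z)=H^0\operatorname{Hom}^\bullet_{A^\#}(\operatorname{Bar}X,I)=\operatorname{Hom}_{D(A^\#)}(X,L\Phi Z).\qquad∎$$

A morphism through $\mathcal B_f$ or $\mathcal B$ is thus represented by a triple $(Z,\ z\in h_X(Z),\ g:Z\to Y)$. We define $c_f$ and $c$ by sending this triple to $h_X(g)z$. Replacing $Y$ by $Y[i]$, we may always take $i=0$.

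The next lemma reduces bijectivity to surjectivity.

**Lemma 3.** *Let $\mathcal C$ be a full triangulated subcategory of $\mathcal T$, and let $h$ be a homological functor on $\mathcal T$. Consider the map $(Z,z,g)\mapsto h(g)z$ from classes of triples $(Z\in\mathcal C,\ z\in h(Z),\ g:Z\to Y)$ to $h(Y)$. If it is surjective for all $Y\in\mathcal T$, then it is bijective for all $Y\in\mathcal T$.*

*Proof.* Take two triples with the same image. Passing to the direct sum of their objects, we may write them as $(Z,z_1,g)$ and $(Z,z_2,g)$. Complete $g$ to a triangle $Y'\to Z\to Y\to Y'[1]$.

The element $z_1-z_2$ comes from $h(Y')$. By surjectivity for $Y'$, it comes from $h(Z')$ for some $Z'\to Y'$ with $Z'\in\mathcal C$. Let $v:Z\to Z''$ be the map to a cone of $Z'\to Z$. Then $Z''\in\mathcal C$ and $h(v)z_1=h(v)z_2$. Since $Z'\to Z\to Y$ is zero, $g=g''v$ for some $g''$. Both triples map to $(Z'',h(v)z_1,g'')$. ∎

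## 3. Proof of Theorem 1

Write $\sigma_{\le b}Q$ for the quotient complex of $Q$ consisting of the terms of cohomological degree at most $b$. As in [B], the intermediate objects will be such truncations. Here, however, we truncate a complex that may be unbounded in both directions.

**Proposition 4.** *Suppose $\dim N<\infty$ and $X$ is bounded below. There is a complex $Q$ of projective $A$-modules, $N$-homotopy equivalent to a bounded below complex, such that*
$$h_X(Y)\cong H^0\operatorname{Hom}_A^\bullet(Q,Y)\tag{2}$$
*naturally in bounded above complexes $Y$. If the datum is finite and $X$ has finite-dimensional terms, $Q$ can be taken of at most countable dimension.*

*Proof.* The right adjoint of $\Phi$ is $\Psi M=\bigoplus_w\operatorname{Hom}_{A^\#}(S\langle w\rangle,M)$. As an $N$-module this is $\bigoplus_w\operatorname{Hom}_N(N^*\langle w\rangle,M)$. On underlying $N$-modules, $\Phi$ and $\Psi$ are thus the Nakayama functor and its adjoint. These are inverse equivalences between projective and injective $N$-modules. Hence the unit $P\to\Psi\Phi P$ is invertible for $N$-projective $P$, and the counit $\Phi\Psi M\to M$ is invertible for $N$-injective $M$.

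Choose a bounded below injective resolution $X\to J$, with finite-dimensional terms in the finite case. Its terms are $N$-injective. Let $Q$ be the bar resolution of $\Psi J$ for $N\to A$. Its terms are $A$-projective, because $A$ and the terms of $\Psi J$ are $N$-projective. By Lemma 1, $Q$ is $N$-homotopy equivalent to $\Psi J$.

The natural isomorphism
$$\Phi(A\otimes_NM)=S\otimes_NM\cong A^\#\otimes_N\Phi M$$
commutes with the action maps to $\Phi M$. It therefore gives $\Phi Q\cong\operatorname{Bar}J$. We obtain maps
$$\operatorname{Hom}_A^\bullet(Q,Y)\longleftarrow\operatorname{Hom}_A^\bullet(Q,P_Y)\cong\operatorname{Hom}_{A^\#}^\bullet(\operatorname{Bar}J,\Phi P_Y)\longrightarrow\operatorname{Hom}_{A^\#}^\bullet(\operatorname{Bar}X,\Phi P_Y).$$

Every map from a complex of projectives to a bounded above acyclic complex is null-homotopic, by descending induction on the degree. So the left arrow is a quasi-isomorphism.

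Dually, every map from a bounded below acyclic complex to a complex of injectives is null-homotopic. The complexes $U^p\operatorname{cone}(X\to J)$ are bounded below and acyclic, and $\Phi P_Y$ has $N$-injective terms. By Lemma 1(b), the right arrow is also a quasi-isomorphism. ∎

**Lemma 5.** *Let $Q$ be a complex of $N$-projective $A$-modules that is $N$-homotopy equivalent to a bounded below complex. Then $\sigma_{\le b}Q\in\mathcal B$ for every $b$. If $Q$ has finite-dimensional terms, then $\sigma_{\le b}Q\in\mathcal B_f$.*

*Proof.* In sufficiently low degrees we have $\mathrm{id}=ds+sd$ with $s$ linear over $N$. In those degrees $Q$ is exact and its cycle modules are $N$-summands of its terms. For $n\ll0$, the complex $\sigma_{\le b}Q$ is therefore quasi-isomorphic to
$$0\to\ker d^n\to Q^n\to\cdots\to Q^b\to0,$$
whose terms are $N$-projective. ∎

*Proof of Theorem 1(a).* By (2), an element of $h_X(Y)$ is represented by a chain map $Q\to Y$. If $Y$ vanishes above degree $b$, this map factors through $\sigma_{\le b}Q$, which lies in $\mathcal B$. So $c$ is surjective for all $Y\in D^-(A)$, and Lemma 3 applies. ∎

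*Proof of Theorem 1(b).* We use the following results of Positselski [P, §0.3 and Chapter 6].

* Every semimodule embeds in a $C$-injective one, and every semicontramodule is a quotient of a $C$-projective one.
* The exact categories of $C$-injective semimodules and $C$-projective semicontramodules are equivalent.
* Both semiderived categories are thereby identified with $D(\mathcal E)$, the homotopy category of $\mathcal E$ modulo $C$-contractible complexes. Under this identification SemiExt becomes Ext.

Choose a bounded below resolution $X\to J$ and a bounded above resolution $P\to Y$ with terms in $\mathcal E$. Bounded below acyclic complexes are coacyclic, and bounded above ones are contraacyclic. So these resolutions are isomorphisms in the semiderived categories, and
$$\operatorname{SemiExt}^i_{\mathbf S}(X,Y)=\operatorname{Hom}_{D(\mathcal E)}(J,P[i]).\tag{3}$$

By the standard results on resolutions in exact categories [K, §§11–12], $D^+(\mathcal E)$ is the ordinary bounded below derived category of semimodules. Likewise $D^-(\mathcal E)$ is the ordinary bounded above derived category of semicontramodules. These two categories and $D^b(\mathcal E)$ are full subcategories of $D(\mathcal E)$.

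Apply Lemma 3 to $h=\operatorname{Hom}_{D(\mathcal E)}(J,-)$ on $D^-(\mathcal E)$. It remains to show that every morphism from $J$ to a bounded above complex $P$ factors through $D^b(\mathcal E)$.

Represent it by a roof $J\leftarrow Q\to P$ whose left arrow has $\mathcal E$-acyclic cone. In low degrees this cone equals $Q[1]$, so $Q$ is $\mathcal E$-acyclic in low degrees. Thus every $\sigma_{\le b}Q$ is isomorphic in $D(\mathcal E)$ to a bounded complex. The chain map $Q\to P$ factors through $\sigma_{\le b}Q$ for large $b$. ∎

*Remark.* For $Q$ as in Proposition 4, $\operatorname{Hom}^\bullet_A(Q,-)$ sends $N$-contractible complexes to acyclic ones. Hence (1) is Hom from $\Psi J$ to $P_Y[i]$ in the derived category of the exact category of $N$-projective $A$-modules. So for $\dim N<\infty$, definition (1) agrees with (3).

## 4. Proof of Theorem 2

Assume the datum is polarized. For an $N$-module $M$, put
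$$F_mM=N\cdot M_{\le m}.$$
When a complement $B$ exists and $M$ is an $N$-projective $A$-module, this is the filtration by induced modules used in [BP]. The properties we need hold without $B$.

**Lemma 6.**

(a) *We have $A=NA_{\le0}$ and $A^\#=A^\#_{\le0}N$. If $M$ is an $A$-module, then $F_mM$ is an $A$-submodule.*

(b) *If $P$ is a projective $N$-module, so are $F_mP$ and $P/F_mP$. The resulting triangulated endofunctor $F_m$ of $D^-(N)=K^-(\operatorname{Proj}N)$ kills complexes whose cohomology has weights $>m$.*

(c) *If $X$ has weights $\le m$, then $h_X(F_mP_Y)\to h_X(Y)$ is bijective for all $Y\in D^-(A)$.*

*Proof.* (a) By adjunction, $\operatorname{Hom}_N(A,N\langle w\rangle)$ is the dual of $(N^*\otimes_NA)_w=S_w$. It therefore vanishes for $w>0$. Write $A$ as a summand of a free module $\bigoplus_jN\langle w_j\rangle$. Then $A$ lies in the subsum with $w_j\le0$, and so is a quotient of that subsum. This gives $A=NA_{\le0}$. The argument for $A^\#$ is symmetric. Finally,
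$$AM_{\le m}=NA_{\le0}M_{\le m}=NM_{\le m}.$$

(b) The functor $F_m$ is additive and commutes with direct sums. It sends $N\langle w\rangle$ to itself for $w\le m$ and to zero for $w>m$. So $F_mP$ is a summand of a sum of modules $N\langle w\rangle$ with $w\le m$, and $P/F_mP$ is a summand of such a sum with $w>m$.

A complex with cohomology in weights $>m$ is quasi-isomorphic to its subcomplex of weights $>m$. That subcomplex has a free resolution in weights $>m$, which $F_m$ kills.

(c) By (a), all $U^pX$ have weights $\le m$. If $M$ has weights $\le m$ and $w>m$, then
$$\operatorname{Hom}_N(M,N^*\langle w\rangle)=(M_w)^*=0.$$
By the description of $P/F_mP$ above, the complex $\operatorname{Hom}^\bullet_{A^\#}(\operatorname{Bar}X,\Phi(P_Y/F_mP_Y))$ is zero. The sequence
$$0\to F_mP_Y\to P_Y\to P_Y/F_mP_Y\to0$$
is termwise $N$-split, so it stays exact under $\Phi$. The Hom complexes in (1) for $F_mP_Y$ and $P_Y$ therefore coincide. ∎

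**Lemma 7.** *If $N_0$ has finite global dimension and $Y\in D^-(N)$ is concave, then $F_mY$ is perfect.*

*Proof.* The cohomology of $Y$ has weights $\ge a$ for some $a$. We use descending induction on $a$. For $a>m$ we have $F_mY=0$.

Let $a\le m$, and replace $Y$ by its subcomplex $Y_{\ge a}$. There is an exact sequence of complexes
$$0\to Y_{>a}\to Y\to Y_a\to0,$$
and the induction hypothesis applies to $Y_{>a}$.

The complex $Y_a$ has finite-dimensional total cohomology. So there is a quasi-isomorphism $E\to Y_a$ from a bounded complex of finitely generated projective $N_0$-modules of weight $a$. The complex $N\otimes_{N_0}E$ is perfect and is fixed by $F_m$. The cone of $N\otimes_{N_0}E\to Y_a$ is concave with cohomology in weights $>a$, so the induction hypothesis applies to it too. Hence $F_m(Y_a)$ is perfect, and so is $F_mY$. ∎

*Proof of Theorem 2.* The concave objects form a triangulated subcategory of $D^-(A)$ containing $\mathcal B_f$. Let $X$ have weights $\le m$, and let $Y$ be concave. By Lemmas 6(a) and 7, $F_mP_Y$ is a complex of $A$-modules belonging to $\mathcal B_f$. By Lemma 6(c), every element of $h_X(Y)$ comes from it. Lemma 3 finishes the proof. ∎

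## 5. Proof of Theorem 3

The implication $1\Rightarrow2$ is trivial. Let $Q$ be as in Proposition 4, of at most countable dimension.

### The implication $2\Rightarrow3$

This part does not use the polarization. For a bounded complex $Z$ of finite-dimensional $A$-modules, let $W(Z)$ be the weight zero part of $H^0(Z^*\otimes_AQ)$. By (2),
$$h_X(Z)=\operatorname{Hom}_k(W(Z),k).$$
If $Z\in\mathcal B_f$, Lemma 2 identifies this with a Hom space in $D^b(A^\#\text{-mod})$. So $W(Z)$ is finite-dimensional for such $Z$.

Suppose $W(Y)$ is infinite-dimensional for some $Y\in D^b(A\text{-mod})$. We show that $c_f$ is not surjective for $Y$. Every element of its image has the form
$$W(Y)\xrightarrow{W(g)}W(Z)\xrightarrow{\ \lambda\ }k,\tag{4}$$
where $g:Z\to Y$ is a chain map of bounded finite-dimensional complexes and $\dim W(Z)<\infty$.

If $k$ is finite or countable, there are only countably many functionals (4), whereas $\operatorname{Hom}_k(W(Y),k)$ is uncountable.

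If $k$ is uncountable, choose a countable subfield $k_0$ containing the structure constants of $A$, $Q$ and $Y$ in homogeneous bases. Then $W(Y)=k\otimes_{k_0}W_0$ for the corresponding $k_0$-space $W_0$. In (4), $Z$ and $g$ are defined over a finitely generated extension $k_1$ of $k_0$. So $W(g)$ maps $W_0$ into a finite-dimensional $k_1$-form of $W(Z)$. Consequently the values of (4) on $W_0$ lie in a finitely generated extension of $k_0$.

But $k$ has infinite transcendence degree over $k_0$. A functional sending infinitely many basis vectors of $W_0$ to algebraically independent elements is therefore not of the form (4).

### The implication $3\Rightarrow1$

We first make $Q$ minimal, by the usual argument. Let $\mathfrak r$ be the graded radical of $A$. Decompose the complex of semisimple modules $Q/\mathfrak rQ$ as
$$(Q/\mathfrak rQ)^n=dC^{n-1}\oplus H^n\oplus C^n,$$
with $d$ injective on $C^n$ and zero on the other summands. Lift a projective cover $\widetilde C^n\to C^n$ to a map $\widetilde C^n\to Q^n$.

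These lifts define a chain map from the contractible complex $\bigoplus_n(\widetilde C^n\xrightarrow{\mathrm{id}}\widetilde C^n)$ to $Q$. It is termwise split injective modulo the nilpotent ideal $\mathfrak r$, hence termwise split injective. Replace $Q$ by the quotient, which is a homotopy equivalent complex of projectives. Now $dQ\subset\mathfrak rQ$, so for simple $L$,
$$\operatorname{Ext}^{\infty/2+i}(X,L)=\operatorname{Hom}_A(Q^{-i},L).$$

By condition 3, the projective cover of each $L$ occurs in each $Q^n$ with finite multiplicity. Let $X$ have weights $\le m$. By Lemma 6(b,c), this multiplicity is zero when all weights of $L$ exceed $m$. There are finitely many simple modules up to shift. Hence each $Q^n$ has finite-dimensional weight spaces, and its weights are bounded above.

Let $Y$ be a bounded finite-dimensional complex, with weights $>a$ and cohomological degrees $\le b$. Every chain map $Q\to Y$ factors through
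$$Z=\sigma_{\le b}(Q/F_aQ).$$
The terms of $Q/F_aQ$ have weights $>a$, so they are finite-dimensional. They are $N$-projective $A$-modules by Lemma 6. Since $M\mapsto M/F_aM$ is an additive functor on $N$-modules, $Q/F_aQ$ is $N$-homotopy equivalent to a bounded below complex. Lemma 5 gives $Z\in\mathcal B_f$.

Thus $c_f$ is surjective on $D^b(A\text{-mod})$, and it is bijective by Lemma 3.

### The case $A^\#=N+A^\#_{<0}N$

We verify condition 3. Let $\bar A$ be the cokernel of $N\to A^\#$. The normalized bar complex has columns
$$A^\#\otimes_N\bar A^{\otimes_Np}\otimes_NX.$$
As a right $N$-module, $\bar A$ is generated in negative weights. So if $X$ has weights $\le m$, the $p$-th column has weights $\le m-p$.

Let $L$ have weights $>a$, and let $P$ be a projective resolution of $L$ with finite-dimensional terms. By Lemma 6(b), we may take $P_L=P/F_aP$. Since $\dim N<\infty$, the weights of $\Phi P_L$ are then bounded below, uniformly in the cohomological degree.

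Only finitely many columns therefore contribute to (1), and each column is a bounded finite-dimensional complex. So the Hom complex has finite-dimensional terms. ∎

## 6. Examples

**Example 1: no complement exists.** Let
$$A=k[x,y,z]/(x^2,\ z^2,\ y^2-xz),\qquad N=k[x]/(x^2),$$
with $x,y,z$ of weights $1,-1,-3$. The algebra $A$ is free over the Frobenius algebra $N$, with basis $1,y,z,yz$. We get a polarized datum with $N_0=k$, so Theorem 2 applies.

There is no subalgebra $B$, graded or not, for which multiplication $N\otimes B\to A$ is bijective. Such a $B$ would meet $xA$ trivially and contain an element $y+xa$. But $(y+xa)^2=x(z+2ya)$ is a nonzero element of $xA$. So Theorem 2 is strictly stronger than the theorem of [BP] even for finite-dimensional $A$ with $N_0=k$.

**Example 2: the hypotheses cannot be dropped.** Let $A=A^\#=k[x,y]/(x^2,y^2)$ and $N=k[x]/(x^2)$, with $x$ and $y$ of the same weight $e\in\{0,1\}$.

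The normalized bar resolution of $k$ has the term $(A/xA)\langle pe\rangle$ in degree $-p$, with differential $y$. For $P_k$ take the terms $(A/yA)\langle qe\rangle$ in degree $-q$, with differential $x$. The $(p,q)$ entry of the Hom complex in (1) is $k$ if $pe=qe$, and zero otherwise. Both differentials vanish. Hence
$$\operatorname{Ext}^{\infty/2+0}(k,k)=\prod_{p\ge0}k.$$
By the first part of §5, $c_f$ is not surjective for $X=Y=k$.

For $e=0$ the datum is polarized, but $N_0$ has infinite global dimension. For $e=1$ we have $N_0=k$, but $S_1\ne0$. So neither hypothesis on the datum can be omitted from Theorem 2, and $\mathcal B$ cannot be replaced by $\mathcal B_f$ in Theorem 1.

**Example 3: Kac–Moody algebras.** For the Kac–Moody datum of §1.2, $\mathcal B_f$ is the triangulated category generated by the modules
$$U(\mathfrak g)\otimes_{U(\mathfrak g_{\le0})}M,$$
where $M$ is a finite-dimensional $\mathfrak g_0$-module placed in a single weight.

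These modules are free of finite rank over $N$, so they lie in $\mathcal B_f$. Conversely, let $Z\in\mathcal B_f$. Then $F_wP_Z$ is acyclic for $w\ll0$ and quasi-isomorphic to $Z$ for $w\gg0$. Each $F_wP_Z/F_{w-1}P_Z$ is termwise $N$-free on its weight $w$ component, so it is induced from that component. This component is a complex of $\mathfrak g_0$-modules with finite-dimensional total cohomology. Exactness of induction gives the claim.

Theorem 2 thus describes semi-infinite Ext for affine Lie algebras as morphisms through the category generated by generalized Verma modules.

## 7. A parabolic Feigin formula

For a small quantum group and its Borel subalgebra, the semi-infinite cohomology of the trivial module is local cohomology of the nilpotent cone. This was conjectured by Feigin and proved by Arkhipov [A1, A3]; see also [BP, §6]. Theorem 3 gives a modular version for every parabolic subalgebra. We follow the support-theoretic strategy of [B, BP], using Koszul objects as in [BIK].

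Let $k$ be algebraically closed. Let $G$ be a simple, simply connected group over $k$, and assume that $\operatorname{char}k$ exceeds the Coxeter number. Grade $\mathfrak g=\operatorname{Lie}G$ by any cocharacter, and put
$$\mathfrak p=\mathfrak g_{\ge0},\qquad\mathfrak l=\mathfrak g_0,\qquad\mathfrak u^-=\mathfrak g_{<0}.$$
Take the restricted enveloping algebras $A=u(\mathfrak g)$ and $N=u(\mathfrak p)$.

The graded Hopf algebra $N$ has a homogeneous Frobenius form. So we get a finite datum with $A^\#\cong A$, in which $\Phi$ is a shift of weights and the image of $N$ in $A^\#$ is again $u(\mathfrak p)$. By the PBW theorem the datum is polarized, and $A^\#=N+A^\#_{<0}N$. Unless $\mathfrak p$ is a Borel subalgebra, $N_0=u(\mathfrak l)$ is not semisimple.

Let $\mathcal N$ be the nilpotent cone. Suppressing Frobenius twists, we use these known facts.

* $R:=H^*(u(\mathfrak g),k)\cong k[\mathcal N]$, with linear functions in degree $2$ [AJ].
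* $\mathcal N$ is a complete intersection of dimension $\dim\mathfrak g-\operatorname{rk}G$, and $\dim(\mathcal N\cap\mathfrak l)=\dim\mathfrak l-\operatorname{rk}G$ [J].
* For a finite-dimensional module $M$, let $V(M)\subset\mathcal N$ be the zero set of the kernel of $R\to\operatorname{Ext}^*(M,M)$. Then $M$ is $u(\mathfrak p)$-projective if and only if $V(M)\cap\mathfrak p\subset\{0\}$ [FP].

**Corollary.** *Put $r=\dim\mathfrak p-\operatorname{rk}G$. There is an isomorphism of $R$-modules*
$$\bigoplus_{i,w}\operatorname{Ext}^{\infty/2+i}(k,k\langle w\rangle)\cong H^r_{\mathfrak u^-}(\mathcal N,\mathcal O_{\mathcal N}).$$

*Proof.* Choose functions $f_1,\dots,f_r$ consisting of weight-homogeneous linear coordinates on $\mathfrak g_{>0}$, together with a homogeneous system of parameters for $\mathcal N\cap\mathfrak l$, lifted to $\mathfrak l$. Pull them back to $\mathcal N$ by the projections. The $\mathfrak l$-component of a nilpotent element of $\mathfrak g_{\le0}$ is nilpotent, so their common zero set is $\mathfrak u^-$. This has codimension $r$. Since $R$ is Cohen–Macaulay, the $f_j$ form a regular sequence.

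For a graded module $M$, the variety $V(M)$ is a closed cone stable under the cocharacter. So it contains the highest-weight component of each of its points. Hence $V(M)\cap\mathfrak p\subset\{0\}$ if and only if $V(M)\subset\mathfrak u^-$. It follows that, for $Z\in D^b(A\text{-mod})$,
$$Z\in\mathcal B_f\iff\text{every }f_j\text{ acts nilpotently on }Z.\tag{5}$$
Indeed, this holds for modules because $N$ is self-injective. Both sides define triangulated subcategories containing the perfect $A$-complexes, and modulo those every object is a shifted module.

Let $K_n(f)\to k$ be the fibre of $f^n$, viewed as a morphism from $k$ to a shift of $k$. Complete the identity of $k$ and multiplication by $f$ to a morphism of triangles. This gives maps $K_n(f)\to K_{n+1}(f)$ over $k$. Put
$$Z_n=K_n(f_1)\otimes\cdots\otimes K_n(f_r).$$
Since $f^{2n}$ acts by zero on $K_n(f)$, we have $Z_n\in\mathcal B_f$ by (5).

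If $f$ acts nilpotently on $Z$, the long exact sequences give
$$\varinjlim_n\operatorname{Hom}(Z,K_n(f)\otimes M)=\operatorname{Hom}(Z,M)$$
for every $M$. Applying this $r$ times shows that $\varinjlim_n\operatorname{Hom}(Z,Z_n)=\operatorname{Hom}(Z,k)$ for all $Z\in\mathcal B_f$. Thus the maps $Z_n\to k$ are cofinal among maps from objects of $\mathcal B_f$ to $k$. Theorem 3 now gives
$$\operatorname{Ext}^{\infty/2+i}(k,k\langle w\rangle)=\varinjlim_n\operatorname{Hom}(k,\Phi Z_n[i]\langle w\rangle).$$

Sum over $i$ and $w$. By regularity and the defining triangles, the $n$-th term is $R/(f_1^n,\dots,f_r^n)$, and the transition map is multiplication by $f_1\cdots f_r$. The colimit is $H^r_{(f_1,\dots,f_r)}(R)=H^r_{\mathfrak u^-}(\mathcal N,\mathcal O_{\mathcal N})$. ∎
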